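\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[$K$-theory of soft tori]
{$K$-theory of soft tori and of softened $C^*$-algebras of cube complexes}
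\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The soft $n$-torus is the universal $C^*$-algebra generated by $n\geq 2$ unitaries whose commutators have norm at most $\e$. We prove that its natural surjection onto $C(\T^n)$ is a $KK$-equivalence if and only if $\e<2/(n-1)$, and we find the image of this surjection in $K$-theory for every $\e$. The same threshold holds for the softened group $C^*$-algebra of every compact nonpositively curved cube complex of dimension $n$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

For $n\geq 2$ and $\e\geq 0$, the \emph{soft torus} $C^*_\e(\Z^n)$ is the universal $C^*$-algebra generated by unitaries $u_1,\ldots,u_n$ with $\|u_ju_k-u_ku_j\|\leq\e$ for all $j,k$. The elements of its $K$-groups are the natural $K$-theoretic invariants of almost commuting unitaries. In \cite{E}, Exel proved that the natural surjection
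$$\pi\colon C^*_\e(\Z^n)\to C(\T^n)$$
induces an isomorphism of $K$-groups when $n=2$ and $\e<2$. The relations of any finitely presented group can be softened in the same way, and one asks whether this changes the $K$-theory. Several variants of Exel's algebra have been studied (see \cite{EL}, \cite{F} and the survey \cite{Su}). To our knowledge, however, the $K$-groups of $C^*_\e(\Z^n)$ were not known for any $n\geq 3$ and $0<\e<2$. The difficulty is that a homotopy must never exceed the given bound $\e$, whereas interpolating between two almost commuting tuples can increase the commutators. The correspondence between almost representations and almost flat bundles (\cite{CGM}, \cite{CD}, \cite{H}) has a loss of the same kind, since it replaces $\e$ by a multiple of $\e$.

Here we solve this problem for all $n$, with the optimal constant. The surjection $\pi$ is a $KK$-equivalence if and only if
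$$\e<\frac{2}{n-1}.$$
For arbitrary $\e$, its image in $K_*(C(\T^n))\cong\bigwedge^*\Z^n$ is the sum of the groups $\bigwedge^k\Z^n$ with $(k-1)\e<2$ (Theorem \ref{torus}). The result is not special to $\Z^n$. For any compact nonpositively curved cube complex $X$ of dimension $n\geq 2$, softening the relations given by the squares of $X$ yields a $C^*$-algebra $C^*_\e(X)$. Its surjection onto $C^*(\pi_1(X))$ is a $KK$-equivalence for $\e<2/(n-1)$ (Theorem \ref{main}), and is not one for $\e=2/(n-1)$ (Theorem \ref{sharp}). Thus the threshold depends on nothing but the dimension.

Section \ref{SecPre} contains the definitions and the known results which we use. In Section \ref{SecSym}, we deform almost commuting symmetries to commuting ones without increasing the largest commutator. The number $2/(n-1)$ arises there, and this settles the case of a single cube. In Section \ref{SecCAT}, we pass from cubes to CAT(0) cube complexes by a rotation homotopy due to Cuntz \cite{Cu}. In Section \ref{SecMain}, we pass to compact complexes through a crossed product, as Exel did for $\Z^2$, using the theorem of Higson and Kasparov \cite{HK}. Section \ref{SecSharp} shows that the constant cannot be improved. The last section treats indices of almost commuting unitaries, right-angled Artin groups and noncommutative tori.

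\section{Preliminaries}\label{SecPre}

All cube complexes are connected and locally finite, and all group $C^*$-algebras and crossed products are the full ones. We write $[a,b]=ab-ba$, and $\theta_{x,y}$ for the matrix units of $\cK(\ell^2(\Omega))$, where $x,y\in\Omega$.

Let $X$ be a cube complex with vertex set $X^0$. An oriented edge $e$ has an initial vertex $e^-$, a terminal vertex $e^+$ and a reverse $\bar e$. Edge paths $\alpha=e_m\cdots e_1$ are composed from right to left, and their end points are denoted by $\alpha^\pm$. A \emph{square loop} is a closed path of length four running around a $2$-cube, from any corner and in either direction. For $v\in X^0$, let $F(X,v)$ be the fundamental group of the $1$-skeleton of $X$. A \emph{relator} is an element of $F(X,v)$ of the form $\alpha^{-1}\beta\alpha$ with $\beta$ a square loop. The quotient of $F(X,v)$ by the relators is $\pi_1(X,v)$.

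\begin{definition}
For $\e\geq 0$, we define $C^*_\e(X,v)$ to be the universal $C^*$-algebra for the unitary representations of $F(X,v)$ which satisfy $\|w-1\|\leq\e$ for every relator $w$. We denote by
$$\pi_X\colon C^*_\e(X,v)\to C^*_0(X,v)=C^*(\pi_1(X,v))$$
the natural surjection, by $\tau\colon C^*_\e(X,v)\to\C$ the trivial character, and by $J_\e(X,v)$ the kernel of $\tau$.
\end{definition}

For $X=\R^n/\Z^n$ with its standard cube structure, this is the soft torus $C^*_\e(\Z^n)$.

A cellular map $f\colon X\to Y$ is \emph{cubical} if it takes each cube onto a cube by a coordinate projection followed by an isometry. Such a map sends a relator to a relator or to $1$. Hence it induces a unital $*$-homomorphism $C^*_\e(X,v)\to C^*_\e(Y,f(v))$ preserving $\tau$. A path between two base vertices gives an isomorphism of the corresponding algebras, and two paths give isomorphisms which differ by an inner automorphism. We therefore omit base vertices from the notation. A cubical map $f$ has a well-defined class
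$$[f]\in KK(J_\e(X),J_\e(Y)),$$
and these classes respect composition.

To let groups act, we need a version without base vertex.

\begin{definition}
Let $A_\e(X)$ be the universal $C^*$-algebra generated by mutually orthogonal projections $p_v$ $(v\in X^0)$ and elements $u_e$, one for each oriented edge $e$, such that
$$u_e^*=u_{\bar e},\qquad u_e^*u_e=p_{e^-},\qquad \|u_\beta-p_{\beta^-}\|\leq\e$$
for every square loop $\beta$. Here $u_\alpha=u_{e_m}\cdots u_{e_1}$ for $\alpha=e_m\cdots e_1$. The kernel of the natural surjection $A_\e(X)\to A_0(X)$ is denoted by $I_\e(X)$.
\end{definition}

\begin{lemma}\label{corner}
There are isomorphisms $A_\e(X)\cong C^*_\e(X,v)\otimes\cK(\ell^2(X^0))$ which commute with the surjections onto the case $\e=0$, and which send $u_w$ to $w\otimes\theta_{v,v}$ for $w\in F(X,v)$.
\end{lemma}

\begin{proof}
Choose a path $\alpha_x$ from $v$ to each vertex $x$, with $\alpha_v$ trivial. By the universal properties, the assignments
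$$p_x\mapsto 1\otimes\theta_{x,x},\qquad u_e\mapsto(\alpha_{e^+}^{-1}e\,\alpha_{e^-})\otimes\theta_{e^+,e^-}$$
and $w\otimes\theta_{x,y}\mapsto u_{\alpha_x}u_wu_{\alpha_y}^*$ define $*$-homomorphisms. They are mutually inverse on the generators.
\end{proof}

In particular, $\ker\pi_X$ is a full corner of $I_\e(X)$. When $X$ is simply connected, we have $\pi_X=\tau$, and so
\begin{equation}\label{JI}
K_*(J_\e(X))\cong K_*(I_\e(X)).
\end{equation}
A change of base vertex along $\alpha$ is implemented by $u_\alpha$. Hence \eqref{JI} is independent of the base vertex, and is natural for injective cubical maps.

A cube complex is \emph{nonpositively curved} if its universal cover is CAT(0). We use the following standard facts on a CAT(0) cube complex $Y$ (see \cite{Sa}, \cite{Ch}, \cite{BC}). Distances, geodesics and convexity refer to the $1$-skeleton, and convex subcomplexes are understood to be non-empty and full.
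\begin{enumerate}
\item[(C1)] Each hyperplane divides $Y^0$ into two sets, which span convex subcomplexes called \emph{halfspaces}. Cubes and non-empty intersections of convex subcomplexes are convex, and convex subcomplexes are CAT(0). Every finite set of vertices lies in a finite convex subcomplex.
\item[(C2)] Two hyperplanes \emph{cross} if all four intersections of their halfspaces are non-empty. Any $k$ pairwise crossing hyperplanes pass through a common $k$-cube. If $Y$ is finite and all its hyperplanes cross pairwise, then $Y$ is a cube.
\item[(C3)] For a convex subcomplex $Z$, each vertex $x$ has a unique nearest vertex $g_Z(x)$ in $Z$, and $g_Z$ extends to a cubical retraction $Y\to Z$. For every vertex $z$ of $Z$, some geodesic from $x$ to $z$ passes through $g_Z(x)$. A hyperplane separates $x$ from $g_Z(x)$ exactly when it separates $x$ from $Z$. An edge is collapsed by $g_Z$ exactly when its hyperplane does not meet $Z$.
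\end{enumerate}
The fundamental group of a compact nonpositively curved cube complex is torsion-free, and it has the Haagerup property by \cite{NR}.

From $KK$-theory we need two results beyond the basic ones in \cite{B}.

\begin{proposition}[{\cite[Section 2]{MN}}]\label{limit}
Let $B=\varinjlim B_m$ be the limit of a sequence of separable $C^*$-algebras. Suppose that there are completely positive contractions $B\to B_m$ whose compositions with the maps $B_m\to B$ converge pointwise to $\id_B$. If every $B_m$ is $KK$-equivalent to $0$, then so is $B$.
\end{proposition}

\begin{proposition}[{\cite{HK}, \cite[Sections 8 and 9]{MN}}]\label{descent}
Let $\Gamma$ be a countable torsion-free group with the Haagerup property, and $f\colon A\to B$ be an equivariant $*$-homomorphism of separable $\Gamma$-$C^*$-algebras. If $f$ is a $KK$-equivalence, then so is $f\rtimes\Gamma$. If $f$ induces an isomorphism of $K$-groups, then so does $f\rtimes\Gamma$.
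\end{proposition}

\section{Almost commuting symmetries}\label{SecSym}

The aim of this section is to contract $C^*_\e([0,1]^n)$ to $\C$ when $\e<2/(n-1)$. We use an averaging procedure similar to the gradient flow of lattice gauge theory \cite{L}. The estimate for it may be seen as a discrete relative of the gap theorem of Bourguignon and Lawson \cite{BL}.

A \emph{symmetry} is a self-adjoint unitary. For an invertible self-adjoint element $T$, we set $\sgn T=T|T|^{-1}$. The next inequality is well known (see \cite{BDM}). We include the proof because its constant matters.

\begin{lemma}\label{sign}
Let $T$ be an invertible self-adjoint element of a unital $C^*$-algebra. For every element $x$, we have $\|[\sgn T,x]\|\leq\|T^{-1}\|\,\|[T,x]\|$.
\end{lemma}

\begin{proof}
Set $P_\pm=(1\pm\sgn T)/2$ and $y=P_+xP_-$. Then $|T|y+y|T|=P_+[T,x]P_-$, and therefore
$$y=\int_0^\infty e^{-t|T|}P_+[T,x]P_-e^{-t|T|}\,dt.$$
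This gives $2\|y\|\leq\|T^{-1}\|\,\|[T,x]\|$. Replacing $x$ by $x^*$, we get the same bound for $P_-xP_+$. Since $[\sgn T,x]=2P_+xP_--2P_-xP_+$, its norm is $2\max\{\|P_+xP_-\|,\|P_-xP_+\|\}$.
\end{proof}

For the rest of this section, we fix $n\geq 2$ and $0\leq\e<2/(n-1)$. For a tuple $S=(S_1,\ldots,S_n)$ of symmetries in a unital $C^*$-algebra and $s\geq 0$, we set
$$\delta(S)=\max_{j,k}\|[S_j,S_k]\|,\qquad T_k=S_k+s\sum_{j=1}^n(S_jS_kS_j-S_k).$$
When all $T_k$ are invertible, we define $R_s(S)=(\sgn T_1,\ldots,\sgn T_n)$.

\begin{lemma}\label{step}
There are $s_0>0$ and $0<q<1$, depending only on $n$ and $\e$, with the following property. If $\delta(S)\leq\e$ and $0\leq s\leq s_0$, then $R_s(S)$ is defined, and
\begin{gather*}
\delta(R_s(S))\leq\delta(S),\qquad \delta(R_{s_0}(S))\leq q\,\delta(S),\\
\|R_s(S)_k-S_k\|\leq 2(n-1)s\,\delta(S).
\end{gather*}
\end{lemma}

\begin{proof}
Write $\delta=\delta(S)$, and assume $s\leq 1/(n+2)$. Since $(n-1)\e^2<4$, we have $(n-1)s\e^2<1$. Set
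$$V_{jk}=S_jS_kS_j-S_k,\qquad W_k=\sum_jV_{jk},$$
so that $T_k=S_k+sW_k$. These elements are self-adjoint. We have $V_{kk}=0$, $\|V_{jk}\|\leq\delta$ and $\|W_k\|\leq(n-1)\delta$.

Since $S_k+V_{jk}$ is a symmetry, we have $S_kV_{jk}+V_{jk}S_k=-V_{jk}^2$. Hence
\begin{equation}\label{gap}
T_k^2=1-s\sum_jV_{jk}^2+s^2W_k^2\geq 1-(n-1)s\delta^2>0.
\end{equation}
Thus $R_s(S)$ is defined. The spectrum of $T_k$ lies within $s\|W_k\|$ of $\{\pm1\}$, so $\|\sgn T_k-T_k\|\leq s\|W_k\|$. This proves the last inequality of the lemma.

Now take $a\neq b$ and set $C=[S_a,S_b]$. Expanding the right hand side of $S_jCS_j=[S_a+V_{ja},S_b+V_{jb}]$, we get
$$[V_{ja},S_b]+[S_a,V_{jb}]=S_jCS_j-C-[V_{ja},V_{jb}].$$
For $j\in\{a,b\}$ this equals $-2C$, because $S_jCS_j=-C$ and one of $V_{ja},V_{jb}$ vanishes. Summing over $j$, we obtain
$$[T_a,T_b]=\big(1-(n+2)s\big)C+s\sum_{j\neq a,b}\big(S_jCS_j-[V_{ja},V_{jb}]\big)+s^2[W_a,W_b].$$
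The coefficient $1-(n+2)s$ is non-negative, and the sum has $n-2$ terms. Hence
\begin{equation}\label{comm}
\|[T_a,T_b]\|\leq(1-4s)\delta+2(n-2)s\delta^2+2(n-1)^2s^2\delta^2.
\end{equation}
Two applications of Lemma \ref{sign} give
$$\|[\sgn T_a,\sgn T_b]\|\leq\|T_a^{-1}\|\,\|T_b^{-1}\|\,\|[T_a,T_b]\|.$$
By \eqref{gap}, \eqref{comm} and $\delta\leq\e$, it follows that $\delta(R_s(S))\leq h(s)\delta$, where
$$h(s)=\frac{1-4s+2(n-2)s\e+2(n-1)^2s^2\e}{1-(n-1)s\e^2}.$$
We have $h(0)=1$ and
$$h'(0)=(n-1)\e^2+2(n-2)\e-4=(\e+2)\big((n-1)\e-2\big)<0.$$
Choose $0<s_0\leq 1/(n+2)$ such that $0<h<1$ on $(0,s_0]$, and set $q=h(s_0)$.
\end{proof}

\begin{proposition}\label{flow}
Let $S$ be an $n$-tuple of symmetries in a unital $C^*$-algebra $A$ with $\delta(S)\leq\e$. There is a norm continuous path $S(t)$, $t\in[0,\infty]$, of $n$-tuples of symmetries in $A$ such that
\begin{enumerate}
\item[(i)] $S(0)=S$, $\delta(S(t))\leq\delta(S)$ for all $t$, and $\delta(S(\infty))=0$,
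\item[(ii)] if an automorphism $\sigma$ of $A$ satisfies $\sigma(S_k)=\eta_kS_k$ with $\eta_k\in\{\pm1\}$ for all $k$, then $\sigma(S_k(t))=\eta_kS_k(t)$ for all $k$ and $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Starting from $S(0)=S$, define $S(m+t)=R_{ts_0}(S(m))$ for $m=0,1,2,\ldots$ and $t\in[0,1]$. This is a continuous path on $[0,\infty)$. By Lemma \ref{step}, we have
$$\delta(S(m+t))\leq q^m\delta(S),\qquad \|S_k(m+t)-S_k(m)\|\leq 2(n-1)s_0q^m\e.$$
Hence the path converges at $\infty$ to a commuting tuple, and (i) holds. In the situation of (ii), we have $\sigma(T_k)=\eta_kT_k$, and so $\sigma(\sgn T_k)=\eta_k\sgn T_k$. Thus (ii) follows by induction on $m$ and continuity.
\end{proof}

\begin{corollary}\label{cube}
For $k\leq n$, the character $\tau$ of $C^*_\e([0,1]^k)$ is a homotopy equivalence. In particular, $J_\e([0,1]^k)$ is $KK$-equivalent to $0$.
\end{corollary}

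\begin{proof}
For $k\leq 1$ the algebra is $\C$. For $2\leq k\leq n$ we have $\e<2/(k-1)$, so it suffices to treat $k=n$. Let $A=A_\e([0,1]^n)$. Let $S_j\in A$ be the sum of the $u_e$ over all oriented edges parallel to the $j$-th axis, and set
$$Z_j=\sum_{v\in\{0,1\}^n}(-1)^{v_j}p_v.$$
These are symmetries, and $Z_j$ anticommutes with $S_j$ and commutes with $S_l$ for $l\neq j$. For $j\neq l$, the element $[S_j,S_l]p_v$ is $u_\alpha-u_{\alpha'}$, where $\alpha,\alpha'$ are the two paths from $v$ to the opposite corner of a square. Its norm is $\|u_\beta-p_v\|$ for the square loop $\beta=\alpha^{-1}\alpha'$. As $v$ varies, these elements have orthogonal supports and orthogonal ranges. Hence $\delta(S)\leq\e$.

Let $S(t)$ be the path in Proposition \ref{flow}. By (ii), applied to conjugation by each $Z_j$, the symmetries $S_l(t)$ permute the projections $p_v$ in the same way as the $S_l$. Reading the computation above backwards, we see that
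$$\varphi_t(p_v)=p_v,\qquad \varphi_t(u_e)=S_j(t)p_{e^-}\quad(e\text{ parallel to the $j$-th axis})$$
defines an endomorphism $\varphi_t$ of $A$ for each $t\in[0,\infty]$. This is a homotopy with $\varphi_0=\id$. It preserves the corner $p_vAp_v$, which is $C^*_\e([0,1]^n)$ by Lemma \ref{corner}. On this corner, $\varphi_\infty$ sends every relator to the unit. Since the cube is simply connected, $\varphi_\infty$ restricts to $\tau(\cdot)1$. Thus $\tau$ is a homotopy equivalence, and the last statement follows from the split exactness of $KK$.
\end{proof}

\section{CAT(0) cube complexes}\label{SecCAT}

Next we express the $KK$-theory of $J_\e(Y)$, for a CAT(0) cube complex $Y$, in terms of the cubes of $Y$. The homotopy used for this only conjugates representations of subcomplexes, so it causes no loss in $\e$. Until Proposition \ref{span}, the number $\e\geq 0$ is arbitrary.

\begin{lemma}\label{cut}
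A finite CAT(0) cube complex $Y$ which is not a cube is the union of two proper convex subcomplexes with non-empty intersection.
\end{lemma}

\begin{proof}
By (C2), there are two distinct hyperplanes $h_1,h_2$ which do not cross. Choose disjoint halfspaces $H_1$ of $h_1$ and $H_2$ of $h_2$, and let $Y_i$ be the other halfspace of $h_i$. Then $H_1\subset Y_2$ and $H_2\subset Y_1$. A cube contained in neither $Y_1$ nor $Y_2$ would have a vertex in $H_1$ and a vertex in $H_2$. Both hyperplanes would pass through it, and so they would cross. Hence $Y=Y_1\cup Y_2$. The intersection is non-empty because $Y$ is connected.
\end{proof}

The proof of the next lemma is the argument of Cuntz \cite{Cu} for free products with retractions.

\begin{lemma}\label{rotation}
Let a CAT(0) cube complex $Y$ be the union of convex subcomplexes $Y_1,Y_2$, and set $Y_0=Y_1\cap Y_2$. Regard $g_i=g_{Y_i}$ as a map from $Y$ to $Y$. Then
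$$[\id_Y]+[g_0]=[g_1]+[g_2]\quad\text{in }KK(J_\e(Y),J_\e(Y)).$$
\end{lemma}

\begin{proof}
Take the base vertex $v$ in $Y_0$. For a vertex $x$ of $Y_2$, the vertex $g_1(x)$ lies on a geodesic from $x$ to $v$ by (C3). Since $Y_2$ is convex, $g_1(x)$ lies in $Y_0$, and hence equals $g_0(x)$. Thus $g_1=g_0$ on $Y_2$. By symmetry, $g_2=g_0$ on $Y_1$.

By van Kampen's theorem for the $1$-skeleta, $F(Y)=F(Y_1)*_{F(Y_0)}F(Y_2)$. Every relator of $Y$ is conjugate to a relator of $Y_1$ or of $Y_2$. Let $O_t\in M_2(\C)$ be the rotation by the angle $t\in[0,\pi/2]$, and set
$$\psi_t(w)=\begin{cases}
\diag(w,g_0(w)) & (w\in F(Y_1)),\\
O_t\diag(w,g_0(w))O_t^* & (w\in F(Y_2)).
\end{cases}$$
Both formulas give $\diag(w,w)$ on $F(Y_0)$, and both send relators to unitaries within $\e$ of $1$. Hence they define a homotopy of $*$-homomorphisms $\psi_t\colon C^*_\e(Y)\to M_2(C^*_\e(Y))$. Applying $\tau$ to the entries of $\psi_t(w)$ gives the identity matrix, so $\psi_t$ maps $J_\e(Y)$ into $M_2(J_\e(Y))$. We have $\psi_0=\id\oplus g_0$, and the first paragraph shows that $\psi_{\pi/2}=g_1\oplus g_2$.
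\end{proof}

\begin{proposition}\label{span}
For a finite CAT(0) cube complex $Y$, the class $[\id_Y]$ is an integral linear combination of classes of cubical maps $Y\to Y$, each of which has its image in a single cube.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. There is nothing to prove if $Y$ is a cube. Otherwise, Lemma \ref{cut} and Lemma \ref{rotation} give $[\id_Y]=[g_1]+[g_2]-[g_0]$, where $g_i$ factors through the smaller CAT(0) complex $Y_i$. Insert the expression for $[\id_{Y_i}]$ into this factorization.
\end{proof}

Let $Y$ be any CAT(0) cube complex. By (C1), it is an increasing union of finite convex subcomplexes $Y_m$ containing the base vertex. Each element of $F(Y)$ comes from some $F(Y_m)$, and each relator of $Y$ is a relator of some $Y_m$. Hence
\begin{equation}\label{lim}
J_\e(Y)=\varinjlim J_\e(Y_m).
\end{equation}

\begin{proposition}\label{contractible}
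Let $Y$ be a CAT(0) cube complex of dimension at most $n$, where $n\geq 2$. If $\e<2/(n-1)$, then $J_\e(Y)$ is $KK$-equivalent to $0$.
\end{proposition}

\begin{proof}
By Corollary \ref{cube}, a cubical map which factors through a cube of $Y$ has class $0$. Hence $[\id_{Y_m}]=0$ by Proposition \ref{span}. The retractions $g_{Y_m}$ induce $*$-homomorphisms $J_\e(Y)\to J_\e(Y_m)$, and the composition back to $J_\e(Y)$ fixes the image of $J_\e(Y_m)$. Thus Proposition \ref{limit} applies to \eqref{lim}.
\end{proof}

For somewhat larger $\e$, only the cubes of top dimension contribute.

\begin{proposition}\label{topcubes}
Let $Y$ be a CAT(0) cube complex of dimension $n\geq 2$, and $\cC$ be the set of its $n$-cubes. If $(n-2)\e<2$, then the inclusions induce an isomorphism
$$\bigoplus_{c\in\cC}K_*(J_\e(c))\to K_*(J_\e(Y)).$$
\end{proposition}

\begin{proof}
We have $K_*(J_\e(c))=0$ for every cube $c$ of dimension less than $n$. This is trivial for $n=2$, and is Corollary \ref{cube} for $n\geq 3$. Hence the map is surjective by Proposition \ref{span} and \eqref{lim}.

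For injectivity, it suffices to show that $g_c$ maps $c'$ into a proper face of $c$ whenever $c,c'\in\cC$ are distinct. Indeed, $g_c$ then recovers the $c$-component of an element of the direct sum. Suppose that $g_c$ collapses no edge of $c'$. By (C3), the $n$ hyperplanes through $c'$ all meet $c$. Take a vertex of $c'$ outside $c$, and a hyperplane $h$ which separates it from $c$. Since $h$ does not meet $c$, it is none of these $n$ hyperplanes. So $c$ and $c'$ lie in opposite halfspaces of $h$. Each of the $n$ hyperplanes passes through both cubes, and therefore crosses $h$. By (C2), $Y$ has an $(n+1)$-cube, which is impossible.
\end{proof}

\section{Compact cube complexes}\label{SecMain}

Throughout this section, $X$ is a compact nonpositively curved cube complex, $\tX$ is its universal cover, and $\Gamma=\pi_1(X)$. The group $\Gamma$ acts on $A_\e(\tX)$ by permuting the generators, and we recover $A_\e(X)$ from the crossed product. The formulas are those used by Kumjian and Pask \cite{KP} for free actions on graphs.

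\begin{lemma}\label{cover}
There are isomorphisms $A_\e(\tX)\rtimes\Gamma\cong A_\e(X)\otimes\cK(\ell^2(\Gamma))$ which commute with the surjections onto the case $\e=0$.
\end{lemma}

\begin{proof}
Choose a lift $\tilde v$ of each vertex $v$ of $X$. For an oriented edge $e$ from $v$ to $w$, let $\tilde e$ be its lift starting at $\tilde v$. It ends at $k(e)\tilde w$ for a unique $k(e)\in\Gamma$, and we have $k(\bar e)=k(e)^{-1}$. Set
$$\varphi(p_{g\tilde v})=p_v\otimes\theta_{g,g},\qquad \varphi(u_{g\tilde e})=u_e\otimes\theta_{gk(e),g}\qquad(g\in\Gamma).$$
A square loop at $g\tilde v$ which lies over $\beta$ is sent to $u_\beta\otimes\theta_{g,g}$. Hence $\varphi$ defines a $*$-homomorphism on $A_\e(\tX)$. It is covariant for $1\otimes\lambda$, where $\lambda$ is the left regular representation, so it extends to the crossed product.

Let $U_g$ be the canonical unitary multipliers of the crossed product, and set $\psi(p_v)=p_{\tilde v}$ and $\psi(u_e)=U_{k(e)}^*u_{\tilde e}$. If a path $\alpha$ from $v$ to $w$ lifts to a path $\tilde\alpha$ from $\tilde v$ to $g\tilde w$, then the product of the $\psi(u_e)$ along $\alpha$ is $U_g^*u_{\tilde\alpha}$. Since square loops lift to square loops, $\psi$ defines a $*$-homomorphism on $A_\e(X)$. The projections $U_g\psi(1)U_g^*$ are mutually orthogonal. Hence $a\otimes\theta_{g,h}\mapsto U_g\psi(a)U_h^*$ is a $*$-homomorphism, and it is inverse to $\varphi$ on the generators.
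\end{proof}

\begin{theorem}\label{main}
Let $X$ be a compact nonpositively curved cube complex of dimension at most $n$, where $n\geq 2$. If $0\leq\e<2/(n-1)$, then $\pi_X\colon C^*_\e(X)\to C^*(\pi_1(X))$ is a $KK$-equivalence.
\end{theorem}

\begin{proof}
By Proposition \ref{contractible} and split exactness, $\pi_{\tX}=\tau$ is a $KK$-equivalence. By Lemma \ref{corner}, so is the equivariant surjection $A_\e(\tX)\to A_0(\tX)$. Proposition \ref{descent} and Lemma \ref{cover} now show that $A_\e(X)\to A_0(X)$ is a $KK$-equivalence. By Lemma \ref{corner} again, so is $\pi_X$.
\end{proof}

\begin{corollary}\label{UCT}
In the situation of Theorem \ref{main}, the $C^*$-algebra $C^*_\e(X)$ satisfies the Universal Coefficient Theorem, and its $K$-groups are isomorphic to the $K$-homology groups of the space $X$.
\end{corollary}

\begin{proof}
The space $X$ is a classifying space for $\Gamma$, and $\Gamma$ has the Haagerup property. Hence both statements hold for $C^*(\Gamma)$ by \cite{HK} and \cite{MN}.
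\end{proof}

\begin{proposition}\label{kernel}
Suppose that $X$ has dimension $n\geq 2$, and let $m$ be the number of its $n$-cubes. If $(n-2)\e<2$, then $K_*(\ker\pi_X)\cong K_*(J_\e([0,1]^n))^m$.
\end{proposition}

\begin{proof}
Let $\cC$ be the set of $n$-cubes of $\tX$. The group $\Gamma$ acts freely on $\cC$ with $m$ orbits. It acts on the $c_0$-sum $D=\bigoplus_{c\in\cC}I_\e(c)$ by permuting the summands, and $D\rtimes\Gamma\cong I_\e([0,1]^n)^m\otimes\cK(\ell^2(\Gamma))$. Let $\iota_c\colon I_\e(c)\to I_\e(\tX)$ be induced by the inclusion, and define
$$f\colon D\to I_\e(\tX)\otimes\cK(\ell^2(\cC)),\qquad f\big((a_c)_c\big)=\sum_c\iota_c(a_c)\otimes\theta_{c,c}.$$
This map is equivariant for the diagonal action on the target. It induces an isomorphism of $K$-groups by Proposition \ref{topcubes} and \eqref{JI}. By Proposition \ref{descent}, so does $f\rtimes\Gamma$.

The action on $\cK(\ell^2(\cC))$ is implemented by a unitary representation. So the crossed product of the target is stably isomorphic to $I_\e(\tX)\rtimes\Gamma$. Since full crossed products preserve exact sequences, Lemma \ref{cover} identifies this algebra with $I_\e(X)\otimes\cK(\ell^2(\Gamma))$. Hence $K_*(I_\e(X))\cong K_*(I_\e([0,1]^n))^m$, and the statement follows from Lemma \ref{corner}.
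\end{proof}

\section{Optimality of the constant}\label{SecSharp}

We now show that the top class of $K_*(C(\T^n))$ ceases to lift at $\e=2/(n-1)$. The reason is that the Toeplitz extension which detects this class splits over the soft torus.

\begin{lemma}\label{compress}
Let $v_1,\ldots,v_n$ be commuting unitaries and $P$ be a projection in a unital $C^*$-algebra $\cM$, with $\|[P,v_j]\|\leq r<1$ for all $j$. Then $a_j=Pv_jP$ is invertible in $P\cM P$, and the unitaries $w_j=a_j|a_j|^{-1}$ of $P\cM P$ satisfy
$$\|[w_j,w_k]\|\leq\frac{2r^2}{1-r^2}.$$
\end{lemma}

\begin{proof}
We have $a_j^*a_j=P-Pv_j^*(1-P)v_jP\geq(1-r^2)P$, and likewise for $a_ja_j^*$. Hence $a_j$ is invertible in $P\cM P$, with $\|a_j^{-1}\|\leq\kappa:=(1-r^2)^{-1/2}$. Let $x\in P\cM P$. Applying Lemma \ref{sign} to $\diag(x,x)$ and
$$T=\begin{pmatrix}0&a_j^*\\ a_j&0\end{pmatrix},\qquad \sgn T=\begin{pmatrix}0&w_j^*\\ w_j&0\end{pmatrix},$$
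we get
\begin{equation}\label{polar}
\|[w_j,x]\|\leq\kappa\max\big\{\|[a_j,x]\|,\|[a_j^*,x]\|\big\}.
\end{equation}
For $b\in\{v_j,v_j^*\}$ and $c\in\{v_k,v_k^*\}$, the element
$$[PbP,PcP]=Pc(1-P)bP-Pb(1-P)cP$$
has norm at most $2r^2$. By \eqref{polar}, both $[w_j,a_k]$ and $[w_j,a_k^*]$ have norm at most $2r^2\kappa$. Using \eqref{polar} once more, with $k$ in place of $j$ and $x=w_j$, we obtain $\|[w_k,w_j]\|\leq 2r^2\kappa^2$.
\end{proof}

Let $z_1,\ldots,z_n$ be the coordinate functions on $\T^n$. For $I\subset\{1,\ldots,n\}$, let $b_I\in K_{|I|}(C(\T^n))$ be the product of the classes $[z_j]$, $j\in I$, in increasing order, with $b_\emptyset=[1]$. These elements form a basis of $K_*(C(\T^n))$.

\begin{proposition}\label{top}
Let $n\geq 2$ and $\e\geq 2/(n-1)$. For every $x\in K_*(C^*_\e(\Z^n))$, the coefficient of $b_{\{1,\ldots,n\}}$ in $\pi_*(x)$ is zero.
\end{proposition}

\begin{proof}
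We first write this coefficient as an index. Let $N$ be the odd one of the numbers $n$ and $n+1$, and let $E=\R^{N-n}$, which is a point or a line. Let $\gamma_1,\ldots,\gamma_N$ be anticommuting symmetries acting irreducibly on a finite dimensional Hilbert space $\Sigma$, and write $\gamma(\xi)=\sum_j\xi_j\gamma_j$ for $\xi\in\R^N$. Then $\gamma(\xi)^2=|\xi|^2$. Set
$$L=(\Z+\tfrac12)^n,\qquad \cI=C_0(E)\otimes\cK(\ell^2(L)\otimes\Sigma),$$
and let $\cM$ be the multiplier algebra of $\cI$. Let $v_j\in\cM$ be the translation of $L$ by the $j$-th unit vector $\be_j$. Let $P\in\cM$ be the multiplication by the projection valued function
$$P(\xi)=\frac12\Big(1+\frac{\gamma(\xi)}{|\xi|}\Big),\qquad \xi\in L\times E\subset\R^N\setminus\{0\}.$$
Since $P(\xi+\be_j)-P(\xi)$ tends to $0$ as $|\xi|\to\infty$, we have $[P,v_j]\in\cI$. Hence $\sigma(z_j)=Pv_jP+\cI$ defines a $*$-homomorphism $\sigma\colon C(\T^n)\to\cM/\cI$. Let
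$$\partial\colon K_*(\cM/\cI)\to K_{*+1}(\cI)$$
be the boundary map. We have $K_0(\cI)\oplus K_1(\cI)\cong\Z$.

Up to sign, $\partial\circ\sigma_*$ is the Kasparov product with the odd class defined by the unbounded operator $\gamma(\xi)$ (see \cite[Sections 17--19]{B}). By the product formula of \cite{BJ}, this class is, up to sign, the exterior product of $n$ copies of the Dirac class of the circle and $N-n$ copies of the Bott class of $\R$. The Dirac class of the circle sends $[z]$ to $\pm1$ and $[1]$ to $0$. Therefore $\partial\circ\sigma_*$ is, up to sign, the coefficient of $b_{\{1,\ldots,n\}}$.

Next we estimate $[P,v_j]$. For $\xi\in L\times E$, let $\phi$ be the angle between $\xi$ and $\xi+\be_j$. Then $\|P(\xi+\be_j)-P(\xi)\|=\sin(\phi/2)$. Let $d$ be the distance from the origin to the line through these two points. The $n-1$ coordinates $\xi_l$ with $l\leq n$ and $l\neq j$ lie in $\Z+\frac12$, so $2d\geq\sqrt{n-1}$. Hence
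$$\phi=\int_{\xi_j}^{\xi_j+1}\frac{d}{d^2+t^2}\,dt\leq\int_{-1/2}^{1/2}\frac{d}{d^2+t^2}\,dt=2\arctan\frac1{2d}\leq 2\arctan\frac1{\sqrt{n-1}}.$$
This means that $\|[P,v_j]\|\leq 1/\sqrt n$.

By Lemma \ref{compress} with $r^2=1/n$, the unitary parts $w_j$ of $Pv_jP$ satisfy
$$\|[w_j,w_k]\|\leq\frac{2}{n-1}\leq\e.$$
So $u_j\mapsto w_j$ defines a $*$-homomorphism $C^*_\e(\Z^n)\to P\cM P\subset\cM$. Since $Pv_jP$ is a unitary of $P\cM P$ modulo $\cI$, we have $w_j-Pv_jP\in\cI$. Thus $\sigma\circ\pi$ lifts to a $*$-homomorphism into $\cM$, and $\partial\circ\sigma_*\circ\pi_*=0$.
\end{proof}

\begin{theorem}\label{torus}
Let $n\geq 2$ and $\e\geq 0$. The image of
$$\pi_*\colon K_*(C^*_\e(\Z^n))\to K_*(C(\T^n))$$
is the subgroup spanned by the $b_I$ with $(|I|-1)\e<2$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\e<2/(n-1)$,
\item[(ii)] $\pi$ is a $KK$-equivalence,
\item[(iii)] $\pi_*$ is surjective.
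\end{enumerate}
In this case, both $K$-groups of $C^*_\e(\Z^n)$ are free abelian of rank $2^{n-1}$.
\end{theorem}

\begin{proof}
For $I\subset\{1,\ldots,n\}$, let $C^*_\e(\Z^I)$ be the soft torus on the generators $u_j$, $j\in I$. There are $*$-homomorphisms
$$i_I\colon C^*_\e(\Z^I)\to C^*_\e(\Z^n),\qquad r_I\colon C^*_\e(\Z^n)\to C^*_\e(\Z^I)$$
which fix $u_j$ for $j\in I$, with $r_I(u_j)=1$ for $j\notin I$. They commute with the surjections $\pi$. For $\e=0$, the map $r_I$ sends $b_{I'}$ to $b_{I'}$ if $I'\subset I$, and to $0$ otherwise.

Suppose that $(|I|-1)\e<2$. Then $b_I$ lifts to $K_*(C^*_\e(\Z^I))$, trivially if $|I|\leq 1$ and by Theorem \ref{main} otherwise. Applying $i_I$, we see that $b_I$ is in the image of $\pi_*$. Suppose that $(|I|-1)\e\geq 2$. The coefficient of $b_I$ in $\pi_*(x)$ equals its coefficient in $\pi_*((r_I)_*(x))$, which is zero by Proposition \ref{top}. This determines the image.

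In particular, (iii) implies (i). Theorem \ref{main} shows that (i) implies (ii), and (ii) clearly implies (iii).
\end{proof}

\begin{theorem}\label{sharp}
Let $X$ be a compact nonpositively curved cube complex of dimension $n\geq 2$. If $(n-2)\e<2\leq(n-1)\e$, then $\pi_X$ does not induce an isomorphism of $K$-groups.
\end{theorem}

\begin{proof}
By Theorem \ref{torus} and the six-term exact sequence, the kernel of $\pi\colon C^*_\e(\Z^n)\to C(\T^n)$ has non-zero $K$-theory. Proposition \ref{kernel} for $\R^n/\Z^n$ then gives $K_*(J_\e([0,1]^n))\neq 0$. The same proposition for $X$ gives $K_*(\ker\pi_X)\neq 0$.
\end{proof}

\begin{remark}
For $2/(n-1)\leq\e<2$, Theorem \ref{torus} describes only the image of $\pi_*$. We do not determine its kernel.
\end{remark}

\section{Examples}\label{SecEx}

We close with three situations to which the results apply.

\subsection{Indices of almost commuting unitaries}

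Let $u=(u_1,\ldots,u_n)$ be unitaries in a unital $C^*$-algebra $D$, with commutators of norm less than $2/(n-1)$. They define a $*$-homomorphism $\rho_u\colon C^*_\e(\Z^n)\to D$ for some $\e<2/(n-1)$. By Theorem \ref{torus}, we can set
$$\ind(u)=(\rho_u)_*\big(\pi_*^{-1}(b_{\{1,\ldots,n\}})\big)\in K_n(D).$$
This does not depend on $\e$, because the lift of $b_{\{1,\ldots,n\}}$ is unique. It is constant along norm continuous paths of such tuples.

\begin{proposition}
Fix $n\geq 2$ and $\e\geq 0$. Consider the rules which assign an element of $K_n(D)$ to each $n$-tuple of unitaries with commutators of norm at most $\e$ in a unital $C^*$-algebra $D$, which are natural for unital $*$-homomorphisms, and which assign $b_{\{1,\ldots,n\}}$ to $(z_1,\ldots,z_n)$. If $\e<2/(n-1)$, then $\ind$ is the only such rule. If $\e\geq 2/(n-1)$, there is none.
\end{proposition}

\begin{proof}
By naturality, evaluation at the generators of $C^*_\e(\Z^n)$ identifies these rules with the preimages of $b_{\{1,\ldots,n\}}$ under $\pi_*$. Now apply Theorem \ref{torus}.
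\end{proof}

\begin{remark}
For even $n$, the class $\pm b_{\{1,\ldots,n\}}$ is represented by the massive hermitian Wilson--Dirac operator \cite{K}. This operator stays invertible over $C^*_\e(\Z^n)$ for small $\e$, so $\pm\ind$ extends the Wilson--Dirac index. For a gauge field on a finite periodic lattice, the $u_j$ are the covariant shifts, and $\e$ bounds the distance from the plaquette variables to $1$. In dimension four, the standard sufficient conditions for invertibility are $\e<1/30$ \cite{HJL} and $\e<1/(6(2+\sqrt2))$ \cite{N}. The index itself extends to a homotopy invariant for all $\e<2/3$, whatever the size of the matrices. We do not claim that the operator remains invertible in this range.
\end{remark}

\subsection{Right-angled Artin groups}

Let $\Lambda$ be a finite simple graph whose largest clique has $n\geq 2$ vertices. The Salvetti complex $X$ of the associated right-angled Artin group is a compact nonpositively curved cube complex of dimension $n$. The algebra $C^*_\e(X)$ is generated by one unitary for each vertex of $\Lambda$, subject to $\|[u_j,u_k]\|\leq\e$ for adjacent $j,k$.

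The homology of $X$ is free, with one generator of degree $k$ for each clique with $k$ vertices, the empty clique included. By Corollary \ref{UCT}, for $\e<2/(n-1)$ the groups $K_0(C^*_\e(X))$ and $K_1(C^*_\e(X))$ are free abelian, and their ranks are the numbers of cliques of even and odd size. For instance, a cycle of length four gives a softening of $C^*(F_2\times F_2)$, with $K_0\cong\Z^5$ and $K_1\cong\Z^4$ for all $\e<2$.

\subsection{Soft noncommutative tori}

Given $\omega_{jk}\in\T$ for $1\leq j<k\leq n$, let $B^\omega_\e$ be the universal $C^*$-algebra generated by unitaries $u_1,\ldots,u_n$ with $\|u_ju_k-\omega_{jk}u_ku_j\|\leq\e$ for $j<k$. Thus $B^\omega_0$ is a noncommutative torus.

\begin{proposition}
For $n\geq 2$ and $\e<2/(n-1)$, the surjection $B^\omega_\e\to B^\omega_0$ is a $KK$-equivalence.
\end{proposition}

\begin{proof}
In the cube complex $\R^n$, write $u_{x,j}$ for the generator attached to the edge from $x\in\Z^n$ to $x+\be_j$. Define $A^\omega_\e$ in the same way as $A_\e(\R^n)$, but with the square relations replaced by
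$$\|u_{x+\be_k,j}u_{x,k}-\omega_{jk}u_{x+\be_j,k}u_{x,j}\|\leq\e\qquad(j<k).$$
These relations are invariant under translations, and the formulas in the proof of Lemma \ref{cover} give $A^\omega_\e\rtimes\Z^n\cong B^\omega_\e\otimes\cK(\ell^2(\Z^n))$.

The scalars $c_{x,k}=\prod_{l<k}\overline{\omega}_{lk}^{\,x_l}$ satisfy $c_{x+\be_k,j}c_{x,k}=\omega_{jk}c_{x+\be_j,k}c_{x,j}$ for $j<k$. Hence $u_{x,k}\mapsto c_{x,k}u_{x,k}$ defines an isomorphism $A^\omega_\e\cong A_\e(\R^n)$. Both isomorphisms commute with the surjections onto the case $\e=0$. By Proposition \ref{contractible} and Lemma \ref{corner}, the equivariant surjection $A^\omega_\e\to A^\omega_0$ is therefore a $KK$-equivalence. The statement follows from Proposition \ref{descent}.
\end{proof}

\end{document}
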